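\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}{Definition}
\numberwithin{equation}{section}
\providecommand{\R}{\mathbb{R}}
\providecommand{\e}{\varepsilon}
\providecommand{\SL}{\mathrm{SL}}
\providecommand{\V}{\mathcal{V}}
\providecommand{\Leb}{\mathcal{L}}

\title{The sharp threshold for volume types of $k$-point configurations in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The volume type of a $k$-point configuration in $\R^d$ lists the determinants of its $d$-point subsets. We show that if $d\geq 3$ or $k\geq 4$, then every compact set of Hausdorff dimension greater than $d-\frac{d-1}{k-1}$ realizes a set of volume types of positive measure, and that this threshold is best possible. For three points in the plane we obtain the threshold $14/9$. These results improve the threshold $d-\frac{d-1}{2k-d}$ of Galo and McDonald \cite{GM} for every $(k,d)\neq(2,2)$.
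\end{abstract}

\section{Introduction}

A set of large dimension should contain many geometrically distinct finite patterns. The model question is due to Falconer \cite{F85}: how large must the Hausdorff dimension $\dim E$ of a compact set $E\subset\R^d$ be to force the distances between its points to fill a set of positive length? He showed that $\dim E>\frac{d+1}{2}$ is enough and that no threshold below $\frac d2$ can work. After a long series of improvements, including \cite{GIOW}, a proof that $\dim E>\frac d2$ suffices has recently been announced \cite{OAI}; see also \cite{ILLLR}.

A distance records the orbit of a pair of points under the isometry group, so the question extends to larger configurations and to other groups. Greenleaf, Iosevich, Liu and Palsson \cite{GILP} treated congruence classes of simplices by turning an $L^2$ norm on the space of orbits into an integral over the group. This paper concerns the group $\SL_d(\R)$, whose invariants are determinants. Superscripts will label points and subscripts will label coordinates.

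\begin{dfn}
Let $k\geq d\geq 2$. The \textbf{volume type} of $x=(x^1,\dots,x^k)\in(\R^d)^k$ is
\[
\big(\det(x^{j_1},\dots,x^{j_d})\big)_{1\leq j_1<\dots<j_d\leq k}.
\]
We write $\V_{k,d}(E)$ for the set of volume types of configurations in $E^k$.
\end{dfn}

The nonzero volume types form a manifold of dimension $d(k-d)+1$, and $\Leb_{d(k-d)+1}$ denotes its surface measure. Several thresholds for $\Leb_{d(k-d)+1}(\V_{k,d}(E))>0$ are known. For $k=d$ they are $3/2$ in the plane \cite{EHI}, $13/5$ in $\R^3$ \cite{GIM}, and then $d-1+\frac1d$ for all $d\geq 3$ \cite{GIT}. McDonald \cite{M} obtained $2-\frac1{2k-2}$ for $k$ points in the plane. Galo and McDonald \cite{GM} extended these results to the threshold
\[
d-\frac{d-1}{2k-d}
\]
for all $k\geq d\geq 2$, and gave examples showing that no threshold below $d-\frac{d^2(d-1)}{d(k-1)+1}$ is possible.

Later work has focused on related problems. Shmerkin and Yavicoli \cite{SY} found the sharp threshold $d-1$ for the volume of one simplex with all $d+1$ vertices in $E$. Pinned and lower dimensional simplices are studied in \cite{PP,BFIOP}, and families of simplices indexed by hypergraphs in \cite{BFOPR}. To our knowledge the threshold of \cite{GM} for volume types has not been improved. Our main theorem replaces it with the optimal one.

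\begin{thm}\label{thm:main}
Let $k\geq d\geq 2$, and assume that $d\geq 3$ or $k\geq 4$. If $E\subset\R^d$ is compact and
\[
\dim E>d-\frac{d-1}{k-1},
\]
then $\Leb_{d(k-d)+1}(\V_{k,d}(E))>0$.
\end{thm}

For example, the threshold for four points drops from $11/6$ to $5/3$ in the plane, and from $13/5$ to $7/3$ in $\R^3$. For three points in the plane our method lowers the threshold $7/4$ as follows.

\begin{thm}\label{thm:three}
If $E\subset\R^2$ is compact and $\dim E>14/9$, then $\Leb_3(\V_{3,2}(E))>0$.
\end{thm}

Our last theorem shows that Theorem \ref{thm:main} fails even at the endpoint.

\begin{thm}[Sharpness]\label{thm:sharp}
For all $k\geq d\geq 2$ there is a compact set $E\subset\R^d$ with $\dim E=d-\frac{d-1}{k-1}$ and $\Leb_{d(k-d)+1}(\V_{k,d}(E))=0$.
\end{thm}

Thus the threshold is determined in all but two cases. We do not settle these. For $(k,d)=(3,2)$ it lies between $3/2$ and $14/9$. For $(k,d)=(2,2)$ it lies between $1$ and $3/2$, and we do not improve either bound.

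We close with a remark on the proof. As in \cite{GILP,M,GM}, we begin with an integral over the group. At frequency $R$, each point of the configuration costs a factor $R^{d-s}$, where $s$ is the dimension, and the group supplies a gain $R^{-(d-1)}$. We remove the cost of one point by fixing it, and show that its stabilizer still supplies the whole gain. For $d\geq 3$ this is quick. In the plane the stabilizer is one dimensional, and the gain must be recovered by averaging over the fixed point. That step uses an analogue of Mattila's circular averages \cite{Mat87}, and a weighting of tubes by their mass in the spirit of \cite{GIOW}. The case $k=d$ is separate, and is a short adaptation of the argument of \cite{SY}.

\section{The group action framework}

We use the convention $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and suppress powers of $2\pi$ and normalizations of Haar measure. Let $G=\SL_d(\R)$. When the matrix $M=(x^1\cdots x^d)$ is invertible, put
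\[
\Pi(x)=(\det M,\,M^{-1}x^{d+1},\dots,M^{-1}x^k).
\]
By Cramer's rule, $\Pi(x)$ and the volume type of $x$ are smooth functions of each other. So $\Pi$ provides a chart on the volume types, which omits only the null set where $\det M=0$. The fibers of $\Pi$ are orbits of $G$, and $G$ acts freely on them (compare \cite[Lemma 2.1]{GM}). Since $G$ is unimodular and preserves Lebesgue measure, we have $dx=dg\,d\Leb$ for a smooth positive measure $\Leb$ on this chart.

Fix points $q^1,\dots,q^k$, any $d$ of which are linearly independent, and let $B_i$ be the ball of small radius $\delta_0$ about $q^i$. If $f_i\in C_c^\infty(B_i)$, the image of $f_1\otimes\dots\otimes f_k\,dx$ under $\Pi$ has $\Leb$-density
\[
\nu[f](\Pi(x))=\int_G\prod_i f_i(gx^i)\,dg.
\]
Integrating $\nu[f]\circ\Pi$ against $\prod_i\overline{f_i(x^i)}$ gives the identity underlying the group action method:
\begin{equation}\label{eq:group}
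\|\nu[f]\|_{L^2(\Leb)}^2=\int_G\prod_{i=1}^k\langle f_i\circ g,f_i\rangle\,dg.
\end{equation}

Now single out an index $j$. For $z\in B_j$ choose $g_z\in G$, depending smoothly on $z$, with $g_ze_1=z$. Write $x=(x_1,x')$. The stabilizer of $e_1$ consists of the maps
\[
n_{v,A}(x)=(x_1+v\cdot x',Ax'),\qquad v\in\R^{d-1},\ A\in\SL_{d-1}(\R).
\]
For $f\in C_c^\infty(B_i)$ with $i\neq j$, let $\tilde f_z(\lambda,x')$ be the Fourier transform of $f\circ g_z$ in $x_1$, and define
\[
\sigma_z[f](u)=\int|\tilde f_z(\lambda,u/\lambda)|^2\,|\lambda|^{1-d}\,d\lambda,\qquad u\in\R^{d-1}.
\]
This is the image of $|\tilde f_z|^2$ under $(\lambda,x')\mapsto\lambda x'$, so $\int\sigma_z[f]=\|f\|_2^2$. The variable $\lambda$ equals $\xi\cdot z$, where $\xi$ is the frequency variable of $f$. Also $|x'|\approx1$ on the support of $\tilde f_z$. Hence
\begin{equation}\label{eq:usize}
|u|\approx|\xi\cdot z|,
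\end{equation}
with constants independent of $\delta_0$.

\begin{lem}\label{lem:pin}
There are a compact set $\mathcal A\subset\SL_{d-1}(\R)$ and $w\in C_c^\infty(\R^{d-1})$ such that, for all $f_i\in C_c^\infty(B_i)$,
\[
\|\nu[f]\|_{L^2(\Leb)}^2\leq\iint\int_{\mathcal A}\Big|\int w(v)\prod_{l\neq j}F_l(v)\,dv\Big|\,dA\,|f_j(z)f_j(z')|\,dz\,dz'.
\]
Here $F_l(v)=\langle f_l\circ g_{z'}\circ n_{v,A},f_l\circ g_z\rangle$, and
\begin{equation}\label{eq:Fhat}
|\widehat{F_l}(u)|^2\leq\sigma_z[f_l](u)\,\sigma_{z'}[f_l](Au).
\end{equation}
\end{lem}

\begin{proof}
In \eqref{eq:group}, write the $j$-th factor as $\int f_j(gz)\overline{f_j(z)}\,dz$. For fixed $z$, substitute $g=g_{z'}n_{v,A}g_z^{-1}$, so that $z'=gz$ and $dg=dz'\,dv\,dA$. The integrand vanishes unless $gB_i$ meets $B_i$ for every $i$, which confines $(v,A)$ to a fixed compact set. This gives the first claim. For the second, Plancherel's theorem in $x_1$ gives, with $f=f_l$,
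\[
F_l(v)=\iint\tilde f_{z'}(\lambda,Ax')\,\overline{\tilde f_z(\lambda,x')}\,e^{i\lambda v\cdot x'}\,d\lambda\,dx'.
\]
Substitute $u=\lambda x'$ and apply Cauchy--Schwarz in $\lambda$.
\end{proof}

\section{Bounds on the relevant operators}

\subsection{Frostman measures and frequency localized pieces}

Fix $d-1<s<d$ and put $\alpha=d-s$. We call a positive measure $m$ of bounded support \emph{Frostman} if $m(B(x,r))\lesssim r^s$ for all $x$ and $r$. For such a measure, Plancherel's theorem and Schur's test give the standard bound
\begin{equation}\label{eq:energy}
\int_{|\xi|\leq N}|\widehat{gm}(\xi)|^2\,d\xi\lesssim N^\alpha\|g\|_{L^2(m)}^2,\qquad N\geq1.
\end{equation}

Let $\mu_i$ be a Frostman measure supported in the ball of radius $\delta_0/4$ about $q^i$. Let $\chi_i\in C_c^\infty(B_i)$ be real and equal to $1$ near that ball.

\begin{dfn}
For $R\geq1$, an \textbf{$R$-piece} on $B_i$ is a function $f=\chi_i\cdot(\mu_i*\psi_R)$. Here $\psi_R=R^d\psi(R\,\cdot)$, the function $\psi$ is real, and $\hat\psi$ is smooth and supported in the unit ball.
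\end{dfn}

Only finitely many $\psi$ will be used. A quantity is \emph{negligible} if it is $O_N(R^{-N})$ for every $N$. From $|f|\lesssim\mu_i*|\psi_R|$ we see that
\begin{equation}\label{eq:piece}
|f|\,dx\text{ is Frostman uniformly in }R,\qquad\|f\|_\infty\lesssim R^\alpha,\qquad\|f\|_2^2\lesssim R^\alpha.
\end{equation}
Each derivative of $f$ costs a factor $R$. Since $\hat\chi_i$ decays rapidly, the part of $\hat f$ at distance $\gtrsim R$ from the support of $\hat\psi(\cdot/R)$ is negligible.

For the rest of this section $i\neq j$, $f$ is an $R$-piece on $B_i$, $m$ is a Frostman measure on $B_j$, and
\[
\Sigma(u)=\int\sigma_z[f](u)\,dm(z).
\]
Note that $\int\Sigma\lesssim R^\alpha$. The next two propositions are the estimates we need.

\begin{prop}\label{prop:high}
If $d\geq3$ and $c>0$, then
\[
\int_{\mathcal A}\int_{|u|\geq cR}\Sigma(u)\Sigma(Au)\,du\,dA\lesssim R^{-(d-1)+2\alpha}.
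\]
\end{prop}

\begin{proof}
Since $d-1\geq2$, the group $\SL_{d-1}(\R)$ is transitive on $\R^{d-1}\setminus\{0\}$. So $A\mapsto Ae$ is a submersion for each unit vector $e$, and the image of Haar measure on $\mathcal A$ has bounded density, uniformly in $e$. By scaling, $\int_{\mathcal A}\Sigma(Au)\,dA\lesssim|u|^{-(d-1)}\int\Sigma$. Multiply by $\Sigma(u)$ and integrate.
\end{proof}

\begin{prop}\label{prop:plane}
Let $d=2$, $0<\alpha<1/2$ and $c>0$. If $\delta_0$ is small enough in terms of $c$ and the points $q^l$, then for every $\e>0$
\[
\int_{|u|\geq cR}\Sigma(u)^2\,du\lesssim R^{-1+2\alpha+(\alpha-1/3)_++\e}.
\]
\end{prop}

The remainder of this section proves Proposition \ref{prop:plane}. We assume that $R$ is large, and omit negligible errors from displayed formulas. Constants that describe sizes and supports will not depend on $\delta_0$.

\subsection{Averages along shears}

When $d=2$, the function $\sigma_z$ is the spectral density of $f$ for a group of shears:
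\[
\int e^{ivu}\sigma_z(u)\,du=\langle f\circ n_z(v),f\rangle,\qquad n_z(v)x=x+v\det(z,x)z.
\]
This description is invariant under $G$ and under replacing $f(x)$ by $f(-x)$. So we may assume that $q^j=e_1$ and that $q^i$ is on the positive $x_2$-axis. Write
\[
z=z_1(1,\omega),\qquad x=h(y,1).
\]
Then $z_1,h\approx1$ and $\omega,y=O(\delta_0)$. Fix a real cutoff $\chi(\omega)$, supported in $|\omega|\lesssim\delta_0$ and equal to $1$ for all $z\in B_j$. Write $n_\omega,\sigma_\omega$ for the objects attached to $(1,\omega)$. Then $\sigma_z(u)=z_1^{-2}\sigma_\omega(u/z_1^2)$.

Since $f$ is real, $\Sigma$ is even. Also $\Sigma\lesssim\|f\|_\infty^2$, so by \eqref{eq:usize} the range $u\geq CR$ contributes negligibly. Choose $0\leq b\in C_c^\infty(0,\infty)$ equal to $1$ on a long enough interval. On $cR\leq u\leq CR$ the function $\Sigma$ is then unchanged if $\sigma_\omega(u)$ is replaced by $b(u/R)\sigma_\omega(u)$. Plancherel's theorem in the variable $\log u$ gives
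\begin{equation}\label{eq:mellin}
\int_{|u|\geq cR}\Sigma^2\lesssim R^{-1}\int\Big|\int z_1^{2i\tau}X_\tau(\omega)\,dm(z)\Big|^2d\tau,
\qquad X_\tau(\omega)=\int b_\tau(u)\sigma_\omega(u)\,du,
\end{equation}
where $b_\tau(u)=b(u/R)u^{i\tau}$. Write $b_\tau(u)=\int K(v)e^{ivu}\,dv$. Then $X_\tau(\omega)=\langle S_\omega f,f\rangle$, where
\begin{equation}\label{eq:S}
S_\omega g(x)=\int K(v)\,g(n_\omega(v)x)\,dv=\int b_\tau\big((x_2-\omega x_1)(\xi_1+\omega\xi_2)\big)\,\hat g(\xi)\,e^{ix\cdot\xi}\,d\xi .
\end{equation}
By the spectral theorem $\|S_\omega\|_{L^2\to L^2}\lesssim1$, and taking the adjoint replaces $\tau$ by $-\tau$. In particular $|X_\tau|\lesssim R^\alpha$, so the range $|\tau|\leq R^\e$ in \eqref{eq:mellin} is acceptable.

From now on put
\[
\rho=|\tau|\geq R^\e,\qquad V=\rho/R.
\]
Stationary phase, after the substitution $u=\tau u'/v$, gives
\begin{equation}\label{eq:K}
K(v)=R\rho^{-1/2}|v|^{-i\tau}a(v/V)+O_N\big(R(\rho+R|v|)^{-N}\big).
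\end{equation}
Here $a$ has uniformly bounded derivatives, and is supported where $v$ has the sign of $\tau$ and $|v|\approx V$. So $S_\omega$ moves points by $O(V)$, up to a negligible error. Since $\langle f\circ n_\omega(v),f\rangle=0$ unless $|v|\lesssim\delta_0$, we may assume that $V\lesssim\delta_0$. We will prove that
\begin{equation}\label{eq:goal}
\rho^\alpha\|\chi X_\tau\|_{L^2(d\omega)}^2\lesssim R^{2\alpha+(\alpha-1/3)_+}.
\end{equation}

This bound implies the proposition. Indeed, each $\omega$-derivative of $\langle f\circ n_\omega(v),f\rangle$ costs a factor $1+R|v|$. So by \eqref{eq:K}, the Fourier transform of $\chi X_\tau$ is negligible outside $|\eta|\leq R^\e\rho$. Let $m_1$ be the image of $m$ under $z\mapsto(\omega,2\log z_1)$, which is again Frostman. The integrand in \eqref{eq:mellin} is at most a constant times
\[
\|\chi X_\tau\|_2^2\int_{|\eta|\leq R^\e\rho}|\hat m_1(\eta,-\tau)|^2\,d\eta.
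\]
Now integrate over each dyadic range of $\tau$, using \eqref{eq:energy} and \eqref{eq:goal}.

To prove \eqref{eq:goal}, we decompose $f$ into homogeneous functions:
\[
f(h(y,1))=\int h^{-1+it}f_t(y)\,dt,\qquad\int|f|^2\,h\,dh=\int|f_t(y)|^2\,dt.
\]
By nonstationary phase in $h$, the range $|t|\geq CR$ is negligible. A multiplier $\zeta(t)$ acts by
\[
Pg(x)=\int\hat\zeta(t')\,e^{t'}g(e^{t'}x)\,dt',
\]
which commutes with $S_\omega$ and with multiplication by functions of $y$. Split the range $|t|\leq CR$ using two real multipliers that are smooth at scale $\rho$, one supported in $t\geq-\rho/2$ and the other in $t\leq\rho/2$. For each of them, $|\langle S_\omega Pf,f\rangle|$ is unchanged when $\tau$ is replaced by $-\tau$. So it is enough to prove \eqref{eq:goal} for
\[
X(\omega)=\langle S_\omega Pf,f\rangle,
\]
where $|\zeta^{(n)}|\lesssim\rho^{-n}$ and
\begin{equation}\label{eq:sign}
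t/\tau\leq1/2\quad\text{and}\quad|t|\lesssim R\qquad\text{on the support of }\zeta.
\end{equation}

Finally, take a smooth partition of unity $\chi_I(y)$ adapted to intervals $I$ of length $V$. With $C_0$ a large constant, put
\[
X_I(\omega)=\langle S_\omega Pf,\chi_If\rangle,\qquad e_I=\int_{y\in C_0I}|f|^2\,dx.
\]
A sector of aperture $r$ has mass $O(r^{1-\alpha})$ for any Frostman measure. So \eqref{eq:piece} and \eqref{eq:K} give, for $r\geq V$,
\begin{equation}\label{eq:sectors}
|X_I|\lesssim e_I,\qquad\sum_Ie_I\lesssim R^\alpha,\qquad\sum_{\tilde I:\ \operatorname{dist}(I,\tilde I)\leq r}e_{\tilde I}\lesssim R^\alpha r^{1-\alpha}.
\end{equation}

\subsection{Two separated sectors}

\begin{lem}\label{lem:far}
There is a constant $C_1$ such that if $r=\operatorname{dist}(I,\tilde I)\geq\max(C_1V,\rho^{-1/2})$, then
\[
\Big|\int X_I\overline{X_{\tilde I}}\,\chi^2\,d\omega\Big|\lesssim\rho^{-1/2}r^{-1}e_Ie_{\tilde I}.
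\]
\end{lem}

\begin{proof}
Put $Y=y/(1-\omega y)$, and define $Y'$ from $y'$ in the same way. The shear $n_\omega(v)$ sends $h(y,1)$ to $h'(y',1)$, where
\[
h'(1-\omega y')=h(1-\omega y),\qquad v=Y'-Y=\frac{y'-y}{(1-\omega y)(1-\omega y')}.
\]
Let $\ell_0=\rho^{1/2}/R=V\rho^{-1/2}$. By \eqref{eq:S} and \eqref{eq:K}, we have $X_I=\int\zeta(t)X_{I,t}\,dt$ with
\begin{gather*}
X_{I,t}(\omega)=\ell_0^{-1}\iint e^{i\Phi(y,y',\omega)}a_I(y,y',\omega)\,\overline{f_t(y)}f_t(y')\,dy\,dy',\\
\Phi=(\tau+t)\log(1-\omega y)+(\tau-t)\log(1-\omega y')-\tau\log|y-y'|.
\end{gather*}
The amplitude $a_I$ is smooth at scale $V$ in $y,y'$ and at scale $1$ in $\omega$. On its support, $y$ and $y'$ are within $O(V)$ of $I$, and $v$ has size $V$ and the sign of $\tau$.

Fix $t,\tilde t$ in the support of $\zeta$. A tilde will mark objects attached to $(\tilde I,\tilde t)$. It suffices to show that
\begin{equation}\label{eq:fixedt}
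\Big|\int X_{I,t}\overline{X_{\tilde I,\tilde t}}\,\chi^2\,d\omega\Big|\lesssim\rho^{-1/2}r^{-1}\|f_t\|_{L^2(C_0I)}^2\|f_{\tilde t}\|_{L^2(C_0\tilde I)}^2.
\end{equation}
Set
\[
\kappa=\max(|t|/R,|\tilde t|/R,r)\lesssim1,\qquad\ell=\rho^{-1/2}/\kappa\leq1.
\]
For $n\geq2$, the derivatives of $\Phi$ of order $n$ in $(y,y')$ are $O(\ell_0^{-n})$. Derivatives that involve both $\omega$ and $(y,y')$ are $O(\kappa R)=O(1/(\ell\ell_0))$. Put $Z=\Phi_\omega$. Using $\partial_\omega Y=Y^2$, one computes
\begin{equation}\label{eq:riccati}
\begin{gathered}
Z=-\tau(Y+Y')+tv,\qquad\Phi_{\omega\omega}=-\frac{Z^2}{2\tau}+\frac{(t^2-\tau^2)v^2}{2\tau},\\
\Phi_{yy'}=-\frac{\tau}{(y-y')^2},\qquad\frac{\Phi_{\omega y}\Phi_{\omega y'}}{\Phi_{yy'}}=\frac{(t^2-\tau^2)v^2}{\tau}.
\end{gathered}
\end{equation}

\emph{Localization.} Take a real $\varphi\in C_c^\infty(\R)$ with $\int\varphi^2=1$, and let $\varphi_p(y)=\varphi((y-p)/\ell_0)$. Define
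\[
W(p,\xi)=\int|\widehat{\varphi_pf_t}(\xi+\eta)|^2(1+\ell_0|\eta|)^{-2}\,d\eta.
\]
The integral of $W$ over $\xi\in\R$ and over $p$ within $O(V)$ of $I$ is $\lesssim\|f_t\|_{L^2(C_0I)}^2$. Inserting $1=\ell_0^{-2}\iint\varphi_p(y)^2\varphi_{p'}(y')^2\,dp\,dp'$, we get
\[
X_{I,t}(\omega)=\ell_0^{-2}\iint e^{i\Phi(p,p',\omega)}c(p,p',\omega)\,dp\,dp',
\]
where
\[
c=\ell_0^{-1}\iint e^{i(\Phi(y,y',\omega)-\Phi(p,p',\omega))}a_I\,\varphi_p(y)^2\varphi_{p'}(y')^2\,\overline{f_t(y)}f_t(y')\,dy\,dy'.
\]
By the derivative bounds above,
\[
\varphi_p(y)\varphi_{p'}(y')\,(\ell\partial_\omega)^n\big[e^{i(\Phi(y,y',\omega)-\Phi(p,p',\omega))}a_I\big]
\]
equals $e^{i\Phi_y(y-p)+i\Phi_{y'}(y'-p')}$ times a bump function adapted to the $\ell_0$-square about $(p,p')$. Here and below, derivatives of $\Phi$ are evaluated at $(p,p',\omega)$. Expanding the bump function in a Fourier integral and using Cauchy--Schwarz gives
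\[
|(\ell\partial_\omega)^nc|\lesssim(WW')^{1/2},\qquad\text{where }W=W(p,\Phi_y),\ W'=W(p',-\Phi_{y'}).
\]

\emph{Integration by parts.} Fix $p,p',\tilde p,\tilde p'$, and let $\Psi(\omega)=\Phi-\tilde\Phi$. The function $Z$ and its $\omega$-derivatives are $O(\rho)$. By \eqref{eq:riccati},
\[
\Psi''=-\frac{Z+\tilde Z}{2\tau}\Psi'+O(\rho\kappa^2),
\]
and the $\omega$-derivatives of the error obey the same bound. Since $\rho\kappa^2=\ell^{-2}$, we get $|\Psi^{(n)}|\lesssim|\Psi'|+\ell^{-2}$ for $n\geq2$. We integrate by parts twice with the operator $(1-i\ell^2\Psi'\partial_\omega)/(1+\ell^2\Psi'^2)$, which fixes $e^{i\Psi}$. The left side of \eqref{eq:fixedt} is then bounded by
\[
\ell_0^{-4}\int(1+\ell|Z-\tilde Z|)^{-2}\,(W\tilde W+W'\tilde W')\,dp\,dp'\,d\tilde p\,d\tilde p'\,d\omega.
\]
The integral is over $\omega\in\operatorname{supp}\chi$, and over points satisfying the support conditions stated for the amplitudes, with slightly worse constants.

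We treat the term $W\tilde W$. The other term is handled in the same way, with $p$ and $p'$ interchanged. Change variables from $p'$ to $\xi=\Phi_y$, and from $\tilde p'$ to $\tilde\xi=\tilde\Phi_y$. These maps are injective, and by \eqref{eq:riccati} each Jacobian has size $\ell_0^{-2}$. So \eqref{eq:fixedt} will follow if, for fixed $p,\xi,\tilde p,\tilde\xi$,
\begin{equation}\label{eq:sublevel}
\int_\Omega(1+\ell|Z-\tilde Z|)^{-2}\,d\omega\lesssim\rho^{-1/2}r^{-1}.
\end{equation}
Now $p'$, $\tilde p'$, $Z$ and $\tilde Z$ are rational functions of $\omega$ of bounded degree. The set $\Omega$ on which the support conditions hold is a union of $O(1)$ intervals.

\emph{Transversality.} Since $\Phi_y$ is held constant, \eqref{eq:riccati} gives
\[
\frac{dZ}{d\omega}=\Phi_{\omega\omega}-\frac{\Phi_{\omega y}\Phi_{\omega y'}}{\Phi_{yy'}}=-\frac{Z^2+(t^2-\tau^2)v^2}{2\tau}.
\]
Put $\gamma=tv/\tau$, so that $|\gamma|\approx|t|/R$. Then
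\begin{align*}
Z-\tilde Z&=\tau(\gamma-\tilde\gamma)-\tau(Y+Y'-\tilde Y-\tilde Y'),\\
\frac{d}{d\omega}(Z-\tilde Z)&=-\frac\tau2(\gamma-\tilde\gamma)(\gamma+\tilde\gamma)+O\big(|Z-\tilde Z|+\rho V^2\big).
\end{align*}
If $C_1$ is large, the last term of the first line has size $\rho r$. Suppose that $|Z-\tilde Z|\leq c'\rho\kappa r$, with $c'$ small. Then $|\gamma-\tilde\gamma|\approx r$, and hence $\max(|\gamma|,|\tilde\gamma|)\gtrsim\kappa$. By \eqref{eq:sign}, both $\gamma\operatorname{sgn}\tau$ and $\tilde\gamma\operatorname{sgn}\tau$ are bounded above by $O(V)$. So $|\gamma+\tilde\gamma|\geq\max(|\gamma|,|\tilde\gamma|)-O(V)\gtrsim\kappa$, and the derivative of $Z-\tilde Z$ has size $\gtrsim\rho\kappa r$. It follows that
\[
|\{\omega\in\Omega:|Z-\tilde Z|\leq\Lambda\}|\lesssim\frac{\Lambda}{\rho\kappa r}
\]
for $\Lambda\leq c'\rho\kappa r$, and this is trivial for larger $\Lambda$. The left side of \eqref{eq:sublevel} is therefore $\lesssim(\ell\rho\kappa r)^{-1}=\rho^{-1/2}r^{-1}$.
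\end{proof}

\subsection{A single sector}

\begin{lem}\label{lem:near}
If $\rho\geq R^{2/3}$, then $\|\chi X_I\|_2^2\lesssim V^{1-4\alpha}e_I$.
\end{lem}

\begin{proof}
Cut the sector smoothly into $O(1/V)$ boxes $B$ of diameter $\approx V$, so that $\chi_If=\sum_B\chi_Bf$. Since $\rho V\geq R^{1/3}$, the kernel $\hat\zeta(t')$ is negligible for $|t'|\geq V$. So $P$, like $S_\omega$, moves points by $O(V)$, and
\[
X_I=\sum_B\langle S_\omega g_B,\chi_Bf\rangle,\qquad g_B=P(\tilde\chi_Bf).
\]
Here $\tilde\chi_B$ is a smooth cutoff to a fixed dilate of $B$, and $\sum_B\|g_B\|_2^2\lesssim e_I$. By Cauchy--Schwarz in $B$ and duality, it suffices to show that for $g=g_B$ and $\|\varphi\|_2=1$,
\begin{equation}\label{eq:ball}
\Big|\int\varphi(\omega)\chi(\omega)\langle S_\omega g,\chi_Bf\rangle\,d\omega\Big|^2\lesssim V^{2-4\alpha}\|g\|_2^2.
\end{equation}
Let $m_B=|\chi_Bf|\,dx$. This is a Frostman measure of mass $O(V^{2-\alpha})$.

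\emph{Decomposition by direction.} The function $\hat g$ is negligible in $L^2$ outside $|\xi|\lesssim R$. For $|\xi|\lesssim R$ and $x\in B$, the symbol in \eqref{eq:S} vanishes unless $\xi=\lambda(1,-\theta)$ with $\lambda\approx R$ and $|\theta|\leq C$. We restrict to this range of $\theta$, and insert a cutoff $b_1(\lambda/R)$ with $b_1\in C_c^\infty(0,\infty)$. The argument of $b_\tau$ is now $h\lambda(1-\omega y)(1-\omega\theta)$.

By Mellin inversion for $b$, the function $b_\tau(u)$ is a superposition of powers $u^{i\tau'}$, with a weight that decays rapidly in $|\tau'-\tau|$. So it is enough to treat one power with $|\tau'-\tau|\leq\rho/10$, and to show that $T^2\lesssim V^{2-4\alpha}\|g\|_2^2$, where
\[
T=\iint|H(y,\theta)|\,|U_\theta(\pi_\theta x)|\,d\theta\,dm_B(x).
\]
Here $\pi_\theta x=x_1-\theta x_2=h(y-\theta)$, and
\begin{align*}
H(y,\theta)&=\int\varphi(\omega)\chi(\omega)(1-\omega y)^{i\tau'}(1-\omega\theta)^{i\tau'}\,d\omega,\\
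U_\theta(p)&=\int\hat g(\lambda,-\lambda\theta)\,b_1(\lambda/R)\,\lambda^{1+i\tau'}e^{i\lambda p}\,d\lambda.
\end{align*}
By Plancherel's theorem, $\int\|U_\theta\|_2^2\,d\theta\lesssim R\|g\|_2^2$.

Since $g$ is in the range of $P$, the function $\lambda\hat g(\lambda,-\lambda\theta)$ is a superposition of powers $\lambda^{-it}$ with $t\in\operatorname{supp}\zeta$. By \eqref{eq:sign}, these satisfy $|t-\tau'|\geq2\rho/5$. Nonstationary phase in $\lambda$ then shows that the region $|\pi_\theta x|\leq c'V$ contributes negligibly to $T$, if $c'$ is small. So from now on we integrate only over $|y-\theta|\gtrsim V$.

\emph{Weighting the tubes.} Take a Schwartz function $\phi\geq0$ on $\R$ with $\phi\geq1$ on $[-1,1]$ and $\hat\phi$ compactly supported. Put
\[
D(x,\theta)=\int R\,\phi\big(R\,\pi_\theta(x-\tilde x)\big)\,dm_B(\tilde x).
\]
Tile $\R$ by intervals $\Delta$ of length $1/R$. If $\pi_\theta x\in\Delta$, then $D(x,\theta)\geq R\,m_B(\pi_\theta^{-1}\Delta)$. Since $U_\theta$ has frequencies $O(R)$,
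\[
\int\frac{|U_\theta(\pi_\theta x)|^2}{D(x,\theta)}\,dm_B(x)\leq R^{-1}\sum_\Delta\sup_\Delta|U_\theta|^2\lesssim\|U_\theta\|_2^2.
\]
Cauchy--Schwarz now gives $T^2\lesssim R\|g\|_2^2\iint|H|^2D\,d\theta\,dm_B$. As $R=\rho/V$, it remains to prove
\begin{equation}\label{eq:heavy}
\iint_{|y-\theta|\gtrsim V}|H|^2D\,d\theta\,dm_B\lesssim\rho^{-1}V^{3-4\alpha}.
\end{equation}

\emph{Orthogonality.} We claim that for every $y$,
\begin{equation}\label{eq:H1}
\int|H(y,\theta)|^2\,d\theta\lesssim\rho^{-1}.
\end{equation}
We also claim that if $J$ is an interval of length $\delta\gtrsim1/\rho$ and $m'$ is a positive measure on $B$, then
\begin{equation}\label{eq:H2}
\int\!\!\int_J|H(y,\theta)|^2\,d\theta\,dm'(x)\lesssim\rho^{-1}\sup_{|L|=\delta}m'\{x:y\in L\},
\end{equation}
where $L$ runs over intervals. To see this, let $\{y_n\}$ be $C\delta$-separated points, with $C$ large. The $TT^*$ kernel of the map $\varphi\mapsto(H(y_n,\theta))_{n,\,\theta\in J}$ is an oscillatory integral in $\omega$. The derivative of its phase is
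\[
-\tau'\Big(\frac{y_n}{1-\omega y_n}-\frac{y_{n'}}{1-\omega y_{n'}}+\frac{\theta}{1-\omega\theta}-\frac{\theta'}{1-\omega\theta'}\Big).
\]
This has size $\rho(|y_n-y_{n'}|+|\theta-\theta'|)$, and the higher derivatives are no larger. So the kernel is $O((1+\rho|y_n-y_{n'}|+\rho|\theta-\theta'|)^{-3})$, and Schur's test gives
\[
\sum_n\int_J|H(y_n,\theta)|^2\,d\theta\lesssim\rho^{-1}.
\]
With a single point $y_n$ the length of $J$ is irrelevant, and we get \eqref{eq:H1}. For \eqref{eq:H2}, choose in each interval of a $\delta$-grid a point $y$ that maximizes $\int_J|H|^2\,d\theta$, and split these points into $O(1)$ separated families.

\emph{The widths of the tubes.} Decompose the kernel $R\phi(R\,\cdot)$ smoothly in frequency. This gives $D=D_0+\sum_ND_N$, where $D_0$ comes from frequencies $\lesssim V^{-3}$, and $D_N$ from frequencies $\approx N$, for dyadic $V^{-3}<N\lesssim R$. A strip of width $V^3$ has $m_B$-measure $O(V^{-2}V^{3(2-\alpha)})$. Hence $|D_0|\lesssim V^{1-3\alpha}$, and by \eqref{eq:H1} the contribution of $D_0$ to \eqref{eq:heavy} is $O(\rho^{-1}V^{3-4\alpha})$.

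Now fix $N>V^{-3}$, and let $\delta=1/(NV)$, so that $1/\rho\lesssim\delta\leq V^2$. With $x_B$ the center of $B$, write
\[
D_N(x,\theta)=d_N(\pi_\theta(x-x_B),\theta).
\]
The Fourier transform of $d_N(\cdot,\theta)$ is supported where $|\lambda|\approx N$, and is bounded by a constant times $|\hat m_B(\lambda,-\lambda\theta)|$. So \eqref{eq:energy} gives
\[
\iint_{|\theta|\lesssim1}|d_N(p,\theta)|^2\,dp\,d\theta\lesssim N^{\alpha-1}V^{2-\alpha}.
\]
The same bound holds after applying $N^{-1}\partial_p$ or $\delta\partial_\theta$, or both. Indeed, these only change the frequency cutoff and multiply $m_B$ by the bounded function $(x-x_B)_2/V$. Tile the $p$-axis by intervals $\Delta$ of length $1/N$, and the range of $\theta$ by intervals $J$ of length $\delta$. Let $d_{\Delta,J}$ be the supremum of $|d_N|$ on $C\Delta\times J$. Sobolev's inequality on each box gives
\begin{equation}\label{eq:boxes}
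\sum_{\Delta,J}d_{\Delta,J}^2\lesssim N\delta^{-1}N^{\alpha-1}V^{2-\alpha}=N^{1+\alpha}V^{3-\alpha}.
\end{equation}

Let $\theta_J$ be the center of $J$, and consider the tube
\[
T_{\Delta,J}=\{x\in B:\pi_{\theta_J}(x-x_B)\in\Delta,\ |y-\theta_J|\gtrsim V\}.
\]
As $\delta V=1/N$, we have $|D_N(x,\theta)|\leq d_{\Delta,J}$ for $x\in T_{\Delta,J}$ and $\theta\in J$. As $\delta\leq V^2$ and $V$ is small, these tubes account for all of the region $|y-\theta|\gtrsim V$.

On $T_{\Delta,J}$, the quantity $h(y-\theta_J)$ is fixed up to $1/N$. If $y$ is also confined to an interval $L$ of length $\delta$, then $h$ is fixed up to $O(\delta/V)=O(1/(NV^2))$. This part of the tube is covered by $O(V^{-2})$ balls of radius $1/N$, so
\[
m_B\big(T_{\Delta,J}\cap\{y\in L\}\big)\lesssim V^{-2}N^{\alpha-2}.
\]
Apply \eqref{eq:H2} with $m'=\sum_\Delta d_{\Delta,J}^2\,m_B|_{T_{\Delta,J}}$, sum over $J$, and use \eqref{eq:boxes}. The result is
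\[
\iint_{|y-\theta|\gtrsim V}|H|^2|D_N|^2\,d\theta\,dm_B\lesssim\rho^{-1}V^{1-\alpha}N^{2\alpha-1}.
\]
By Cauchy--Schwarz and \eqref{eq:H1}, the contribution of $D_N$ to \eqref{eq:heavy} is $O(\rho^{-1}V^{3/2-\alpha}N^{\alpha-1/2})$. Since $\alpha<1/2$, the sum over dyadic $N>V^{-3}$ is $O(\rho^{-1}V^{3-4\alpha})$. This proves \eqref{eq:heavy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
It remains to prove \eqref{eq:goal} for $X=\sum_IX_I$. Let $r_*=\max(C_1V,\rho^{-1/2})$, and expand the square. By Lemma \ref{lem:far} and \eqref{eq:sectors}, the pairs $I,\tilde I$ at distance at least $r_*$ contribute $O(R^{2\alpha}\rho^{-1/2}r_*^{-\alpha})$ to $\|\chi X\|_2^2$.

If $\rho\leq R^{2/3}$, then $r_*\approx\rho^{-1/2}$. By \eqref{eq:sectors}, the remaining pairs contribute $O(R^{2\alpha}r_*^{1-\alpha})$. Therefore
\[
\rho^\alpha\|\chi X\|_2^2\lesssim R^{2\alpha}\rho^{(3\alpha-1)/2}\leq R^{2\alpha+(\alpha-1/3)_+}.
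\]

If $\rho>R^{2/3}$, then $V>R^{-1/3}$ and $r_*\approx V$. Each $I$ belongs to $O(1)$ remaining pairs, so by Lemma \ref{lem:near} these contribute $O(R^\alpha V^{1-4\alpha})$. Therefore
\[
\rho^\alpha\|\chi X\|_2^2\lesssim R^{3\alpha}\rho^{-1/2}+R^{2\alpha}V^{1-3\alpha}\lesssim R^{2\alpha+(\alpha-1/3)_+}.\qedhere
\]
\end{proof}

\section{Proofs}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:three} when $k>d$}

Choose $s$ strictly between the stated threshold and $\dim E$, and let $\alpha=d-s$. Put
\[
\beta=d-1\quad\text{if }d\geq3,\qquad\beta=1-(\alpha-\tfrac13)_+-\e\quad\text{if }d=2.
\]
For small $\e$ we have
\begin{equation}\label{eq:numerology}
(k-1)\alpha<\beta.
\end{equation}
For $d\geq3$ this is the hypothesis. For $d=2$ and $k\geq4$ it holds because $\alpha<\frac1{k-1}\leq\frac13$. For $d=2$ and $k=3$ it holds because $\alpha<\frac49$.

By Frostman's lemma, $E$ supports a nonzero Frostman measure $\mu$ of exponent $s$. Since $s>d-1$, hyperplanes are $\mu$-null. So we can choose $q^1,\dots,q^k\in\operatorname{supp}\mu$ one at a time, with any $d$ of them linearly independent. Because $k-1\geq d$, there is $c_1>0$ such that
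\begin{equation}\label{eq:span}
\max_{j\neq i}|\xi\cdot q^j|\geq c_1|\xi|\qquad\text{for all }i\text{ and }\xi.
\end{equation}
The constants $c_2$ and $c$ below depend only on these points, and $\delta_0$ is chosen small after them. Let $\mu_i$ be the restriction of $\mu$ to the ball of radius $\delta_0/4$ about $q^i$.

Take a real even $\psi$ such that $\hat\psi$ is smooth, is supported in the unit ball, and equals $1$ on $|\xi|\leq1/2$. Let $\mu_i^R=\chi_i\cdot(\mu_i*\psi_R)$. As $R\to\infty$, the measures $\nu[\mu_1^R,\dots,\mu_k^R]\,d\Leb$ converge weakly to the image of $\mu_1\times\dots\times\mu_k$ under $\Pi$. This image is a nonzero measure carried by the volume types of $E$. So it suffices to show that the densities converge in $L^2(\Leb)$ along dyadic $R$.

The difference between the densities at $R$ and at $R/2$ telescopes into $k$ terms $\nu[f_1,\dots,f_k]$. In each term every $f_l$ is an $R$-piece, and one of them, say $f_i$, comes from frequencies $R/4\leq|\xi|\leq R$. Using \eqref{eq:span} and an even partition of unity in $\xi$, we split $f_i$ into at most $k-1$ further $R$-pieces. Each of these comes from frequencies with
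\[
|\xi\cdot z|\geq c_1R/16\qquad\text{for all }z\in B_j,
\]
for some $j\neq i$. Fix one such piece, and call it $f_i$ again. By \eqref{eq:usize}, there is $c_2>0$ such that $\int_{|u|\leq c_2R}\sigma_z[f_i]$ is negligible, uniformly in $z\in B_j$.

We apply Lemma \ref{lem:pin} with this index $j$. By \eqref{eq:Fhat} and \eqref{eq:piece}, $\|\widehat{F_l}\|_1\lesssim R^\alpha$ for every $l\neq j$. Also, $\widehat{F_i}$ may be restricted to $|u|\geq c_2R$ at negligible cost. Let $c=c_2/(2k)$. For $l\neq i,j$, split $F_l$ into a low part and a high part, according to whether $|u|<cR$ or $|u|\geq cR$. All of these functions are $O(R^\alpha)$ in $L^\infty$.

Expand the product in Lemma \ref{lem:pin}. In the term where all of these factors are low, the frequencies add up to a vector of length at least $c_2R/2$. That term is negligible, because $\hat w$ decays rapidly. Every other term contains two factors with frequencies in $|u|\geq cR$. We put these two in $L^2(dv)$ and the other $k-3$ in $L^\infty$.

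Let $m=|f_j|\,dz$, which is Frostman by \eqref{eq:piece}, and let $\Sigma_l=\int\sigma_z[f_l]\,dm(z)$. By \eqref{eq:Fhat} and Cauchy--Schwarz in $(z,z',A)$, we obtain, up to a negligible error,
\[
\|\nu[f]\|_{L^2(\Leb)}^2\lesssim R^{(k-3)\alpha}\max_{l\neq j}\int_{\mathcal A}\int_{|u|\geq cR}\Sigma_l(u)\Sigma_l(Au)\,du\,dA.
\]
When $d=2$ the group $\SL_{d-1}(\R)$ is trivial. So Proposition \ref{prop:high} or Proposition \ref{prop:plane} bounds the right side by $R^{(k-1)\alpha-\beta}$. By \eqref{eq:numerology} the exponent is negative, and the $L^2$ norms are summable over dyadic $R$. \qed

\subsection{Proof of Theorem \ref{thm:main} when $k=d$}

Here $d\geq3$ and $\dim E>d-1$. We follow the base and height argument of Shmerkin and Yavicoli \cite{SY}, but slice the radial projection of $E$ in place of $E$. We use the projection and slicing theorems of Marstrand and Mattila \cite[Chapters 9 and 10]{Mat95} in the following form. If $F\subset\R^n$ is compact, $n\geq2$ and $1<\gamma<\dim F$, then:
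\begin{itemize}
\item almost every orthogonal projection of $F$ to a line has positive length;
\item the affine hyperplanes that meet $F$ in a set of dimension at least $\gamma-1$ form a non-null family.
\end{itemize}

After permuting and reflecting coordinates and passing to a subset, we may assume that $x_d\geq c>0$ on $E$. Let
\[
\Theta=\{(x_1,\dots,x_{d-1})/x_d:x\in E\}\subset\R^{d-1}.
\]
The set $E$ lies in a Lipschitz image of the product of $\Theta$ with an interval, so $\dim\Theta>d-2\geq1$. Hence a non-null family of affine hyperplanes of $\R^{d-1}$ meet $\Theta$ in dimension greater than $d-3$. Each such intersection contains $d-1$ affinely independent points.

Passing to cones, we see that a non-null family of linear hyperplanes of $\R^d$ are spanned by points of $E$. One of them has a unit normal $e$ for which $\{x\cdot e:x\in E\}$ has positive length. If $x^1,\dots,x^{d-1}\in E$ span this hyperplane, then $\det(x^1,\dots,x^{d-1},x)$ is a fixed nonzero multiple of $x\cdot e$. So $\V_{d,d}(E)$ has positive length. \qed

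\subsection{Proof of the sharpness theorem}

If $k=d$, take $E=\{0\}\times[0,1]^{d-1}$. Now let $k>d$ and $\gamma=\frac{k-d}{k-1}$. For a rapidly increasing sequence of integers $M_n$, put $\delta_n=M_n^{-1/\gamma}/n$ and
\[
F=\bigcap_{n\geq1}\{t\in[0,1]:\operatorname{dist}(t,M_n^{-1}\mathbb Z)\leq\delta_n\}.
\]
This is the usual lattice Cantor set, and $\dim F=\gamma$ if $M_n$ grows fast enough. The upper bound follows from the obvious covers. For the lower bound, each interval of stage $n-1$ contains $m_n\approx M_n\delta_{n-1}$ intervals of stage $n$, separated by gaps $\epsilon_n\approx1/M_n$. So \cite[Example 4.6]{F03} gives
\[
\dim F\geq\liminf_{n\to\infty}\frac{\log(m_1\cdots m_{n-1})}{-\log(m_n\epsilon_n)}=\gamma.
\]
Let $E=\exp(F)\times[0,1]^{d-1}$. Then $\dim E=\gamma+d-1=d-\frac{d-1}{k-1}$.

For $x\in E^k$, put $r_l=x_1^l/x_1^1$. Each $\log r_l$ is within $2\delta_n$ of $M_n^{-1}\mathbb Z$. So the set $\mathcal R$ of all vectors $(r_2,\dots,r_k)$ is covered by $O(M_n^{k-1})$ cubes of side $O(\delta_n)$. Since
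\[
M_n^{k-1}\delta_n^{k-d}=n^{-(k-d)}\to0,
\]
the set $\mathcal R$ has $(k-d)$-dimensional Hausdorff measure zero.

Now suppose that $x^1,\dots,x^d$ are independent, and write $\Pi(x)=(t,c^{d+1},\dots,c^k)$. Then $x^l=\sum_{j=1}^dc_j^lx^j$ for $l>d$. Taking first coordinates and dividing by $x_1^1$ gives
\[
c_1^l=r_l-\sum_{j=2}^dc_j^lr_j,\qquad d<l\leq k.
\]
Thus $\Pi(x)$ is a polynomial function of $(r_2,\dots,r_k)\in\mathcal R$, of $t$, and of the $(d-1)(k-d)$ numbers $c_j^l$ with $j\geq2$. The product $\mathcal R\times\R^{1+(d-1)(k-d)}$ has Hausdorff measure zero in dimension $d(k-d)+1$, so its image is null. The volume types outside the chart $\Pi$ also form a null set. Hence $\Leb_{d(k-d)+1}(\V_{k,d}(E))=0$. \qed

\end{document}
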